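\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title{Stein-fillability and surgeries on the Borromean rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which rational surgeries on the Borromean rings bound Stein domains,
settling the cases left open by Gompf in 1998. The exceptions are the surgeries whose
three coefficients lie in $[1,4)$ and satisfy $1/r_i+1/r_j>1$ for all $i\neq j$, and
these carry no symplectically fillable contact structure at all. In particular, we
decide the fillability of every surgery on the Whitehead link.
\end{abstract}
\maketitle

\section{Introduction}

A theorem of Eliashberg~\cite{Eli} describes Stein domains in terms of handles attached
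along Legendrian links. In~\cite{Gom}, Gompf turned this description into a calculus and
applied it to a basic existence question: which closed oriented 3-manifolds bound Stein
domains? He tested it on two families, the Seifert fibred spaces and the manifolds
\[
   M(r_1,r_2,r_3),\qquad r_i\in\mathbb{Q},
\]
obtained by surgery on the Borromean rings. The second family consists mostly of
hyperbolic manifolds, and it includes the surgeries on the Whitehead link and on twist
knots. In both families Gompf found Stein fillings outside an explicit infinite set of
parameters, which he left undecided.

Lisca~\cite{Lis} showed that fillings need not exist: $M(1,1,1)$, the Poincar\'e sphere
with reversed orientation, has none. The same holds for the trefoil surgeries $M(1,1,r)$
with $1\le r<4$, by Lisca and Stipsicz~\cite{LS} (see also~\cite{OwS}). Lecuona and
Lisca~\cite{LL} then settled the question for all Seifert fibred spaces. On the
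hyperbolic side, non-fillable examples were found in~\cite{KT,LiLiu,DLW}, and Min and
Nonino~\cite{MN} classified the tight structures on certain surgeries on the Whitehead
link and studied their fillability. To our knowledge, Gompf's second family has remained
unresolved. Our main result settles it.

\begin{thm}\label{thm:main}
Let $r_1,r_2,r_3\in\mathbb{Q}$. If
\begin{equation}\label{eq:R}\tag{$\dagger$}
   1\le r_i<4\ \text{ for all } i
   \qquad\text{and}\qquad
   \frac1{r_i}+\frac1{r_j}>1\ \text{ for all } i\ne j,
\end{equation}
then $M(r_1,r_2,r_3)$ carries no weakly fillable contact structure. In every other case
it carries a Stein-fillable one.
\end{thm}

Surgeries on the two mirror images of the Whitehead link are the manifolds
$M(r,s,\pm1)$, so we obtain the following.

\begin{cor}
The manifold $M(r,s,-1)$ always bounds a Stein domain. The manifold $M(r,s,1)$ fails to
do so exactly when $r,s\in[1,4)$ and $1/r+1/s>1$. Among integer surgeries on the
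Borromean rings, the only non-fillable ones are $M(1,1,1)$, $M(1,1,2)$ and $M(1,1,3)$.
\end{cor}

Our starting point is an idea of Brejevs and Wand~\cite{BW}. The double branched cover of
a closed 3-braid $\Delta^4\sigma_1^a\sigma_2^b$ is a genus one open book, whose monodromy
is positive when the braid is quasipositive. It is also a surgery on the Whitehead link.
Brejevs and Wand carry information from the surgery to the open book, and we carry it in
the opposite direction.\footnote{We use no result of~\cite{BW}. In fact, the
Stein-fillability asserted there for the open books
$\tau_\delta\tau_\alpha^5\tau_\beta^{-(15+k)}$, $k\ge0$, appears to be mistaken. Given a
Stein filling $X$, insert $20+k$ twists $\tau_\beta$ to reach first
$\tau_\delta\tau_\alpha^5$ and then $\tau_\delta(\tau_\alpha\tau_\beta)^5$. This gives a
Stein filling of $\Sigma(2,3,11)$ with $b_2=b_2(X)+20+k$, which is indefinite because the
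intermediate boundary has $b_1=1$. Such fillings have $b_2=20$~\cite{Sti}. So $k=0$ and
$X$ is a rational ball, although $|H_1(\partial X)|=75$ is not a square.}
Quasipositive braids give Stein fillings in all of Gompf's undecided cases that have a
negative coefficient. One of these fillings also provides the obstruction in the
region~\eqref{eq:R}, when combined with Donaldson's theorem and a lattice inequality of
Issa and McCoy~\cite{IM}. The use of characteristic vectors in that step follows Owens
and Strle~\cite{OwS} and Greene~\cite{Gre}. The remaining positive surgeries are filled
using a Legendrian link in a lens space.

\section{Preliminaries}

We first collect the known results on fillings that we need. We then explain how a
quasipositive braid produces Stein fillings for a whole region of surgery coefficients.

\subsection{Surgeries and Stein fillings}

All manifolds are oriented and all contact structures are positive. We call a 3-manifold
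\emph{Stein-fillable} if it carries a Stein-fillable contact structure. Write
$K_1\cup K_2\cup K_3$ for the Borromean rings. The manifold $M(r_1,r_2,r_3)$ does not
depend on the order of the coefficients, and
$-M(r_1,r_2,r_3)=M(-r_1,-r_2,-r_3)$.

\begin{prop}[\cite{Eli,Gom,DG}]\label{prop:surgery}
Let $\Lambda$ be a Legendrian link in a Stein-fillable contact manifold. Surgery on
$\Lambda$ gives a Stein-fillable manifold whenever each coefficient is a rational number
strictly smaller than the contact framing of its component.
\end{prop}

For $r_i<0$ put $m_i=\lfloor-1/r_i\rfloor$, so that $m_i\ge1$ exactly when $r_i\ge-1$.
We quote Gompf's theorem in a slightly weakened form: his exceptional sets are contained
in the ones below.

\begin{thm}[{\cite[Theorem~5.9]{Gom}}]\label{thm:gompf}
The manifold $M(r_1,r_2,r_3)$ is Stein-fillable, except possibly when one of the
following holds after a permutation of the coefficients:
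\begin{enumerate}
\item[$(A_0)$] $1\le r_i<4$ for all $i$;
\item[$(A_2)$] $r_1\ge0$, \ $-1\le r_2<0$ \ and \ $-2m_2-1\le r_3<0$;
\item[$(A_3)$] all $r_i<0$, and $r_k\ge-2(m_i+m_j+1)$ whenever $\{i,j,k\}=\{1,2,3\}$.
\end{enumerate}
\end{thm}

\begin{thm}[Ozsv\'ath--Szab\'o~\cite{OS05,OS04}]\label{thm:os}
If $r_1,r_2,r_3\ge1$, then $\pm M(r_1,r_2,r_3)$ is an $L$-space. Every weak symplectic
filling of an $L$-space is negative definite.
\end{thm}

\subsection{Quasipositive braids and Borromean surgeries}\label{subsec:braids}

A braid is \emph{quasipositive} if it is a product of conjugates of the generators
$\sigma_i$. Let $\Delta_n^2$ denote the full twist in $B_n$. Let $\Sigma_{1,1}$ and
$\Sigma_{1,2}$ be the tori with one and two holes, with boundary-parallel curves $\delta$
and $\delta_1,\delta_2$ respectively. Lifting to the double branched cover of the disc
maps $B_3$ and $B_4$ to the mapping class groups of these surfaces. The generators
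$\sigma_1,\sigma_2$ go to positive Dehn twists $\tau_\alpha,\tau_\beta$ about curves that
meet once, and the chain relations give $\Delta_3^4\mapsto\tau_\delta$ and
$\Delta_4^2\mapsto\tau_{\delta_1}\tau_{\delta_2}$~\cite{FM}.

A quasipositive factorisation of a braid lifts to a positive factorisation of the
monodromy. The associated Lefschetz fibration is a Stein filling of the open
book~\cite{LP}. It is the double cover of $B^4$ branched along an oriented surface, so it
is spin.

Recall that $M(0,0,0)=T^2\times S^1$. Meridians of $K_1$ and $K_2$ are the curves
$\alpha$ and $\beta$ on two different fibres, and meridians of $K_3$ are circles
$\{\mathrm{pt}\}\times S^1$. In each case the $0$-framing is the product framing. An open
book with monodromy $\prod_i\tau_{\delta_i}^{k_i}\cdot\tau_\alpha^a\tau_\beta^b$ is
therefore obtained by surgery on $\alpha$ with coefficient $-1/a$, on $\beta$ with
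coefficient $-1/b$, and on meridians of $K_3$ with coefficients $k_i$. Slam dunks give
\begin{equation}\label{eq:dict}\tag{$*$}
\begin{aligned}
  (\Sigma_{1,1},\ \tau_\delta^{k}\tau_\alpha^a\tau_\beta^b)&=M(a,b,-1/k),\\
  (\Sigma_{1,2},\ \tau_{\delta_1}^{k}\tau_{\delta_2}\tau_\alpha^a\tau_\beta^b)
     &=M(a,b,-1-1/k).
\end{aligned}
\end{equation}
The same moves apply to a further surgery with coefficient $-1/t$, $t\in\mathbb{Q}$,
measured against the page. Performed on a parallel copy of $\alpha$ or $\beta$, it
replaces $a$ by $a+t$ or $b$ by $b+t$ on the right of~\eqref{eq:dict}. Performed on
$\delta$ or $\delta_1$, it replaces $k$ by $k+t$.

\begin{lemma}\label{lem:region}
Let $a,b\in\mathbb{Z}$, $r_1\ge a$ and $r_2\ge b$. Then $M(r_1,r_2,r_3)$ is
Stein-fillable in each of the following cases:
\begin{enumerate}
\item $-1\le r_3<0$ and $\Delta_3^{4m_3}\sigma_1^a\sigma_2^b\in B_3$ is quasipositive;
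\item $-2\le r_3<-1$ and $\Delta_4^2\sigma_1^a\sigma_2^b\in B_4$ is quasipositive.
\end{enumerate}
\end{lemma}

\begin{proof}
The lifted open book supports a Stein-fillable contact structure. The parallel copies of
$\alpha$ and $\beta$ lie on different pages and are homologically non-trivial there. They
can therefore be made Legendrian, with contact framing equal to the page framing. We
perform surgery on them with $t=r_1-a$ and $t=r_2-b$, omitting any surgery with $t=0$.

In case (2), the curve $\delta_1$ can be realised in the same way, and
$r_3=-1-1/(1+t)$ for some $t\ge0$. In case (1), we have $r_3=-1/(m_3+t)$ with $0\le t<1$.
The binding is isotopic to $\delta$, and it has a Legendrian approximation of twisting
$-1$ relative to the page, disjoint from the other two curves. (Stabilise along a
boundary-parallel arc to see it on a page.) If $t\neq0$, then $-1/t<-1$. In both cases
Proposition~\ref{prop:surgery} applies.
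\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We begin with the braids that we shall use.

\begin{lemma}\label{lem:qp}
For every $m\ge1$, the following braids are quasipositive:
\[
  \Delta_3^{4m}\sigma_1^{-4m}\sigma_2^{-4m},\qquad
  \Delta_3^{4m}\sigma_1^{-1}\sigma_2^{-8m},\qquad
  \Delta_4^2\sigma_1^{-4}\sigma_2^{-2}.
\]
\end{lemma}

\begin{proof}
If $w=w_0\sigma_iw_1\cdots\sigma_iw_k$ is a positive word, then
$w\sigma_i^{-k}=\prod_{j=0}^k\sigma_i^jw_j\sigma_i^{-j}$ is quasipositive. The element
\[
  \Delta_3^2=\sigma_1^2\sigma_2\sigma_1^2\sigma_2=\sigma_2^2\sigma_1\sigma_2^2\sigma_1
\]
is central in $B_3$. So the first braid is the product of the quasipositive braids
$\Delta_3^{2m}\sigma_1^{-4m}$ and $\Delta_3^{2m}\sigma_2^{-4m}$. For the second, the last
expression for $\Delta_3^2$ shows that $\Delta_3^{4m}\sigma_1^{-1}$ is a positive word
with $8m$ letters $\sigma_2$. For the third, write $\Delta_4^2=\Delta_3^2w$, where
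$w=\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3$ commutes with $\sigma_1$. The braid is then
$(\Delta_3^2\sigma_1^{-4})(w\sigma_2^{-2})$.
\end{proof}

\begin{lemma}\label{lem:neg}
In cases $(A_2)$ and $(A_3)$, the manifold $M(r_1,r_2,r_3)$ is Stein-fillable.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:region} to the braids of Lemma~\ref{lem:qp}, permuting the
coefficients as needed. In case $(A_2)$ we have $r_1\ge-1$ and $r_3\ge-8m_2$, so the
second braid with $m=m_2$ applies. In case $(A_3)$, assume that $m_1\ge m_2\ge m_3$.
\begin{itemize}
\item If $m_2\ge1$, then $r_2\ge-1$ and $r_3\ge-4m_1-2\ge-8m_1$. Use the second braid
with $m=m_1$.
\item If $m_1\ge1$ and $m_2=0$, then $r_2,r_3\ge-2m_1-2\ge-4m_1$. Use the first braid
with $m=m_1$.
\item If $m_1=0$, then every $r_i$ lies in $[-2,-1)$. Use the third braid.\qedhere
\end{itemize}
\end{proof}

Next we fill the part of $(A_0)$ that lies outside~\eqref{eq:R}.

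\begin{lemma}\label{lem:pos}
If $r_1,r_2,r_3\ge1$ and $1/r_1+1/r_2\le1$, then $M(r_1,r_2,r_3)$ is Stein-fillable.
\end{lemma}

\begin{proof}
\emph{Step 1: the ambient manifold.} Let $T=\mathbb{R}^2/\mathbb{Z}^2$, and give
$T\times\mathbb{R}$ the contact structure $\ker(\sin t\,dx-\cos t\,dy)$ and the
orientation that it induces. The torus $T\times\{t\}$ is foliated by Legendrian lines of
direction $(\cos t,\sin t)$. If the directions at $t_1<t_2$ are rational, then collapsing
these lines on the boundary of $T\times[t_1,t_2]$ gives a closed contact manifold
$N[t_1,t_2]$~\cite{Ler}. When $t_2-t_1\le\pi$, this is a tight $S^3$, lens space or
$S^1\times S^2$, and so it is Stein-fillable~\cite{Hon}.

The manifold $N[0,\pi/2]$ is the standard $S^3$, and the two boundary tori collapse to a
Hopf link $C_1\cup C_2$. A curve of direction $(1,1)$ on an intermediate torus is an
unknot whose torus framing is $-1$. Hence the direction $(p,q)$ has slope $-p/q$ on $C_1$
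and slope $-q/p$ on $C_2$. It follows that surgery on $C_1\cup C_2$ with the positive
coefficients $r_1-1$ and $r_2-1$ gives $N=N[t_1,t_2]$, where
\[
  t_1=-\arctan\frac1{r_1-1},\qquad t_2=\frac\pi2+\arctan\frac1{r_2-1}.
\]
Our hypothesis says that $(r_1-1)(r_2-1)\ge1$, which is equivalent to $t_2-t_1\le\pi$. So
$N$ is Stein-fillable. We identify $T\times(t_1,t_2)$ smoothly with
$S^3\setminus(C_1\cup C_2)$ by reparametrising $t$, and we measure all framings in $S^3$.

\smallskip
\emph{Step 2: the link.} A Legendrian curve in $T\times(t_1,t_2)$ is determined by its
front in $T$, with $t$ recording the tangent direction. Let $\ell_1,\ell_2\subset T$ be
closed lines of directions $(1,0)$ and $(0,1)$. They cross once, and they lift to the
levels $t=0$ and $t=\pi/2$. Near the crossing, choose linear coordinates $(u,z)$ with
$\partial_u$ in the direction $(1,1)$, such that the lines are $z=\pm u$. Replace the
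lines there by the two arcs $z=\pm\psi(u)$, where $\psi$ is smooth and equals $|u|$
outside a small interval. We make two choices of $\psi$.
\begin{itemize}
\item For $\psi>0$ with $|\psi'|\le1$, we get a Legendrian knot $\Lambda_0$. Its front is
an embedded curve of class $(1,1)$.
\item For $\psi$ with exactly two zeros, both simple, and $|\psi'|<1+\varepsilon$, we get
a Legendrian knot $\Lambda_2$. Its front has two positive crossings. It lies in $N$ for
small $\varepsilon$, because $t_1<0$ and $t_2>\pi/2$.
\end{itemize}
These fronts have no cusps, so the contact framings are the blackboard framings. These are
$-1$ for $\Lambda_0$ and $+1$ for $\Lambda_2$.

Let $K$ be the Legendrian unknot with $tb=-1$ whose front is a two-cusped eye around the
modified region, with $|dz/du|<1$. It is smoothly isotopic, in the complement of either
$\Lambda_j$, to the boundary of the corresponding disc $D\subset T\times\{\pi/4\}$.

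\smallskip
\emph{Step 3: surgery on $C_1\cup C_2\cup\Lambda_0\cup K$ with coefficients
$(r_1-1,\,r_2-1,\,-1,\,r_3)$ gives $M(r_1,r_2,r_3)$.} The curves $C_1$, $C_2$ and
$\Lambda_0$ form three fibres of the negative Hopf fibration. Blowing down $\Lambda_0$
therefore turns $C_1\cup C_2$ into an unlink with coefficients $r_1,r_2$.

The knot $K$ bounds the punctured torus $F=(T\times\{\pi/4\})\setminus\operatorname{int}D$,
which misses $\Lambda_0$, so its coefficient is unchanged. Curves on $F$ parallel to
$\ell_1$ and $\ell_2$ bound meridian discs $E_1$ and $E_2$ on opposite sides of $F$. These
discs miss $\Lambda_0$, and $E_i$ meets $C_1\cup C_2$ in a single point of $C_i$. A regular
neighbourhood $B$ of $F\cup E_1\cup E_2$ is a ball containing $K$ and a trivial
two-string tangle. This is the configuration found around the standard genus one Seifert
surface of $K_3$ in the Borromean rings.

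Outside $B$, the link $C_1\cup C_2$ is a rational tangle. The knot $\Lambda_0$ is parallel
to a curve on $\partial B$: push its two long arcs onto the two sides of $F$, and push its
two short arcs out to $\partial D$. So the outer tangle is still rational after the
blow-down. Only one rational tangle closes up the inner tangle to an unlink, and it is the
one that occurs in the Borromean rings. This proves the claim.

\smallskip
\emph{Step 4: a Rolfsen twist.} A left-handed twist along $D$ turns $\Lambda_0$ into
$\Lambda_2$. To see this, consider the ball lying over $D$, with $K$ on its boundary. In
this ball $\Lambda_0$, the lift of $\ell_1\cup\ell_2$, and $\Lambda_2$ are the rational
tangles $0$, $1$ and $2$. The disc $D$ separates the strands of the tangle $1$. A half
twist along $K$ therefore fixes that tangle and shifts its Farey neighbours
\[
  \dots,\ \tfrac23,\ \tfrac12,\ 0,\ \infty,\ 2,\ \tfrac32,\ \dots
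\]
by one step. Thus one of the two full twists takes $0$ to $2$. This twist increases the
linking of two strands that cross $D$ in opposite directions, so it is the left-handed
one.

Since $K$ has linking number zero with the other components, the twist changes only the
coefficient of $K$, from $r_3$ to $r_3/(1-r_3)$. Hence $M(r_1,r_2,r_3)$ is obtained from
$N$ by $(-1)$-surgery on $\Lambda_2$ and, if $r_3>1$, by a surgery on $K$ with coefficient
less than $-1$. Both coefficients are smaller than the contact framings, so
Proposition~\ref{prop:surgery} applies.
\end{proof}

For the obstruction we need a case of the lattice inequality of Issa and
McCoy~\cite{IM}, of which we include a short proof. Given a rational number $r\ge1$, write
\[
  r=a_0-\cfrac{1}{a_1-\cfrac{1}{\ \cdots-\cfrac{1}{a_l}}}\,,
\]
where all $a_j\ge2$, except that $l=0$ and $a_0=1$ when $r=1$. Let $L(r)$ be the positive
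definite lattice with basis $u_0,\dots,u_l$, where $u_j\cdot u_j=a_j$,
$u_j\cdot u_{j+1}=-1$, and all other products vanish. We call $u_0$ its \emph{first
vector}.

\begin{lemma}\label{lem:lattice}
Suppose that $L(r)\oplus L(s)$ embeds in the standard lattice $\mathbb{Z}^n$, and that
some basis vector $e$ has product $\pm1$ with both first vectors. Then $1/r+1/s\le1$.
\end{lemma}

\begin{proof}
Since $|e|^2=1$, it suffices to show that the orthogonal projection $y$ of $e$ to
$L(r)\otimes\mathbb{R}$ has $|y|^2\ge1/r$. We may assume that $y\cdot u_0=1$. The dual
basis vector $u_0^*$ has $|u_0^*|^2=1/r$. Put $x=y-u_0^*=\sum_j f_ju_j$, so that
\[
  |y|^2=1/r+2f_0+|x|^2.
\]
If $l=0$, then $x=0$. Otherwise, $x\cdot u_0=0$ gives $|f_1|=a_0|f_0|\ge2|f_0|$, and it is
enough to prove that $|x|^2\ge|f_1|$.

For $t>0$, let $S_t=\{j:f_j>t\}$ and $x_t=\sum_{j\in S_t}u_j$. Writing $d_j$ for the number
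of neighbours of $j$ in the chain, we have
\[
  x\cdot x_t=\sum_{j\in S_t}(a_j-d_j)f_j
   +\sum_{\substack{j\in S_t,\ k\notin S_t\\|j-k|=1}}(f_j-f_k).
\]
Every term is non-negative, and some term is positive if $S_t\ne\emptyset$. Moreover,
$x\cdot x_t$ is an integer, because $x$ lies in the dual lattice. So $x\cdot x_t\ge1$
whenever $x_t\neq0$. The same holds for $t<0$ if we put $x_t=-\sum_{f_j<t}u_j$. Since
$x=\int_{\mathbb{R}}x_t\,dt$, we conclude that
$|x|^2=\int_{\mathbb{R}}x\cdot x_t\,dt\ge|f_1|$.
\end{proof}

The second ingredient comes from the last braid of Lemma~\ref{lem:qp}. Recall that spin
structures on an integer surgery correspond to characteristic
sublinks~\cite[Section~5.7]{GS}.

\begin{lemma}\label{lem:P}
The manifold $M(-4,-2,-2)$ bounds a negative definite spin 4-manifold $P$ with
$b_2(P)=3$, such that the characteristic sublink of the induced spin structure contains
$K_1$.
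\end{lemma}

\begin{proof}
The braid $\Delta_4^2\sigma_1^{-4}\sigma_2^{-2}$ is quasipositive and has exponent sum $6$.
By~\eqref{eq:dict}, it gives a Stein filling $P$ of $M(-4,-2,-2)$ with
$\chi(P)=\chi(\Sigma_{1,2})+6=4$. The boundary is a rational homology sphere and $P$ has no
handles of index greater than two, so $b_1(P)=b_3(P)=0$ and $b_2(P)=3$. By
Theorem~\ref{thm:os}, $P$ is negative definite.

Multiplying the factorisation on the left by $\sigma_1$ gives a spin manifold $P'$. It is
obtained from $P$ by attaching a 2-handle along $\alpha$, that is, along a meridian of
$K_1$ with framing $-1$. Restrict a spin structure from $P'$ to $P$. The induced spin
structure on $\partial P$ extends over a handle of odd framing, so its characteristic
sublink has odd linking number with that meridian. Hence the sublink contains $K_1$.
\end{proof}

\begin{lemma}\label{lem:obstruction}
If~\eqref{eq:R} holds, then $M(r_1,r_2,r_3)$ bounds no smooth negative definite
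4-manifold.
\end{lemma}

\begin{proof}
At most one $r_i$ is at least $2$, so we may assume that $r_2,r_3<2$. Suppose that $X$ is
negative definite with boundary $M(r_1,r_2,r_3)$. Expanding the coefficients $-r_i$ into
chains of unknots gives a 2-handlebody $W$ with boundary $-M(r_1,r_2,r_3)$. Its
intersection form is the negative of $L(r_1)\oplus L(r_2)\oplus L(r_3)$. From now on we
reverse the signs of all intersection forms. By Donaldson's theorem~\cite{Don}, the form
of the closed manifold $Z=X\cup W$ is a standard lattice $\mathbb{Z}^n$.

Let $v_i\in\mathbb{Z}^n$ be the class of the handle on $K_i$. It is the first vector of
$L(r_i)$, and $|v_i|^2=\lceil r_i\rceil\le4$. If $|v_i|^2=4$, then $r_i$ is not an integer,
so $v_i$ has product $-1$ with the next vector of its chain and is not twice a unit
vector. Thus every coordinate of each $v_i$ is $0$ or $\pm1$. By Lemma~\ref{lem:lattice}
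and~\eqref{eq:R}, the supports of $v_1,v_2,v_3$ are pairwise disjoint.

Blow up points on the cores of these three handles until their framings are $-4,-2,-2$,
and keep the notation $Z$, $n$, $v_i$ for the result. Now $Z$ contains the trace $W_0$ of
$(-4,-2,-2)$-surgery on the Borromean rings. In a suitable orthonormal basis,
\[
  v_1=e_1+e_2+e_3+e_4,\qquad v_2=e_5+e_6,\qquad v_3=e_7+e_8.
\]
The complement $X_0=Z\setminus\operatorname{int}W_0$ has $b_2(X_0)=n-3$.

Let $S\subset\{1,2,3\}$ index the characteristic sublink of Lemma~\ref{lem:P}, and put
$v=\sum_{i\in S}v_i$. Then $v\ne0$. Choose $c\in\{\pm1\}^n$ with $c\cdot v_i=|v_i|^2$ for
$i\in S$ and $c\cdot v_i=0$ for $i\notin S$. This is possible because the supports are
disjoint and have even size. The vector $c$ is characteristic, so modulo torsion it is the
first Chern class of a $\mathrm{spin}^c$ structure $\mathfrak{s}$ on $Z$.

On $W_0$ this class is dual to $v$. Hence $\mathfrak{s}$ restricts on $\partial W_0$ to the
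$\mathrm{spin}^c$ structure induced by the spin structure with characteristic sublink $S$.
We can therefore glue $\mathfrak{s}|_{X_0}$ to the spin structure of $P$. The closed
manifold $X_0\cup P$ is definite with $b_2=n$, and we obtain on it a characteristic vector
of square
\[
  |c|^2-|v|^2=n-|v|^2<n.
\]
Every characteristic vector of $\mathbb{Z}^n$ has square at least $n$, so this contradicts
Donaldson's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that~\eqref{eq:R} holds. A weak filling of $M(r_1,r_2,r_3)$ would be negative
definite by Theorem~\ref{thm:os}, and Lemma~\ref{lem:obstruction} rules this out.

Suppose that~\eqref{eq:R} fails. By Theorem~\ref{thm:gompf}, only the cases $(A_0)$,
$(A_2)$ and $(A_3)$ need to be considered. Lemma~\ref{lem:neg} covers the last two. In case
$(A_0)$, we have $1/r_i+1/r_j\le1$ for some $i\ne j$, and Lemma~\ref{lem:pos} gives a Stein
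filling.
\end{proof}

\end{document}
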